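\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Qua{\mathcal{Q}}
\def\Dee{D_{ee}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The singular set by comparison]{A short proof of the regularity of the singular set in the fully nonlinear obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Savin and Yu on the obstacle problem for a convex fully nonlinear elliptic operator: the top stratum of the singular set lies locally in a $C^{1,\alpha}$ hypersurface, and each lower stratum in a $C^{1,\log^\theta}$ manifold. The main step is a comparison argument which bounds the distance to the unconstrained solution by the negative part of the Hessian. We use neither linearization nor the thin obstacle problem, and the operator need not be differentiable.
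\end{abstract}

\maketitle

\section{Introduction}

In the \textit{classical obstacle problem} one studies nonnegative solutions of $\Delta u=\chi_{\{u>0\}}$ in a domain $\Omega\subset\R^d$, together with their \textit{free boundary} $\partial\{u>0\}$. A general reference is Petrosyan-Shahgholian-Uraltseva \cite{PSU}.

By the work of Caffarelli \cite{C1,C2}, free boundary points are of two kinds. At a \textit{regular point} $x_0$ the rescalings
$$u_{x_0,r}(x)=r^{-2}u(x_0+rx)$$
converge as $r\to0$ to a half-space solution, and the free boundary is smooth nearby. At a \textit{singular point} they converge to a quadratic polynomial $p_{x_0}(x)=\frac12x\cdot A_{x_0}x$. The singular set $\Sigma(u)$ is then the union of the \textit{strata}
$$\Sigma^k(u)=\{x_0\in\Sigma(u):\dim\ker A_{x_0}=k\},\qquad k=0,\dots,d-1.$$

Caffarelli \cite{C2} proved that $\Sigma^k(u)$ lies locally in a $C^1$ manifold of dimension $k$, and Monneau \cite{M} gave a second proof. The class $C^1$ was improved to $C^{1,\alpha}$ in the plane by Weiss \cite{W}, to $C^{1,\log^\theta}$ in every dimension by Colombo-Spolaor-Velichkov \cite{CSV}, and to $C^{1,\alpha}$ for the top stratum by Figalli-Serra \cite{FSe}. Each of these proofs depends on a monotonicity formula for the Laplacian.

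This paper concerns the problem
\begin{equation}\label{OP}
F(D^2u)=\chi_{\{u>0\}},\qquad u\ge0\qquad\text{in }\Omega,
\end{equation}
where $F$ is convex and uniformly elliptic. Its regular points were treated by Lee \cite{L}. Its singular points were treated by Savin-Yu \cite{SY1}, who proved the following theorem under the additional assumption that the derivatives of $F$ are H\"older continuous.

\begin{thm}\label{Main}
Let $F$ satisfy \eqref{Convex} and \eqref{Ellipticity}, and let $u$ solve \eqref{OP}. Then $u$ has a unique blow-up $p_{x_0}$ at each singular point $x_0$.

The top stratum $\Sigma^{d-1}(u)$ is locally contained in a $C^{1,\alpha}$ manifold of dimension $d-1$. For $0\le k\le d-2$, the stratum $\Sigma^k(u)$ is locally contained in a $C^{1,\log^\theta}$ manifold of dimension $k$. The exponents $\alpha,\theta\in(0,1)$ depend only on $d$ and the ellipticity constant.
\end{thm}

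Here $C^{1,\log^\theta}$ means that the first derivatives have modulus of continuity $C|\log r|^{-\theta}$ for small $r$.

The proof in \cite{SY1}, refined further in \cite{SY2}, linearizes the equation around an approximating polynomial, and this requires $F\in C^1$. According to the eigenvalues of that polynomial, the limit is either the thin obstacle problem or a problem whose obstacle has zero capacity. In each case the unwanted limits are excluded by barriers and by lemmata that propagate monotonicity and convexity. The proof below does without this analysis, and so it also applies to Pucci's maximal operator and to Bellman operators.

We now describe the argument. Suppose that $0$ is a singular point and that $D^2u\ge-\eps I$ in $B_2$. Let $h$ solve $F(D^2h)=1$ in $B_1$ with the same boundary values as $u$. We show that
\begin{equation}\label{Two}
0\le u-h\le\frac\eps2\qquad\text{and}\qquad D^2u\ge\big(2(u-h)-\eps\big)I\qquad\text{in }B_1.
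\end{equation}
No smallness is assumed, and no approximating polynomial is involved. Both estimates come from comparing a translate of $u$ with a convex combination of translates of $u$ and $h$.

By the second estimate, any separation between $u$ and $h$ produces a gain in convexity. The total gain over all scales is at most $\eps$, so the differences between the unconstrained solutions at consecutive scales are summable. This yields the blow-up polynomial, with an error controlled by the lower bound on $D^2u$. Finally, the weak Harnack inequality shows that this lower bound always tends to $0$ at a logarithmic rate, and at a geometric rate if the blow-up has rank one.

Several of these ideas are taken from earlier work. From \cite{SY1} we take the plan of following the lower bound on $D^2u$ through the scales, and the telescoping sum for the unconstrained solutions. The second estimate in \eqref{Two} is a version of the comparison in Step 6 of the proof of \cite[Lemma 5.1]{SY1}. The logarithmic rate in Lemma \ref{Slow} is Caffarelli's almost convexity estimate \cite{C1}, see also \cite{L}. The use of the maximum principle to find a cone in the contact set also goes back to Caffarelli \cite{C1,C2}, and comparison with convex combinations of translates is in the spirit of Korevaar \cite{K}. The passage from a sequence of unconstrained solutions to a Taylor polynomial follows Caffarelli \cite{C3} and Wang \cite{Wa}. To our knowledge, the bound $u-h\le\eps/2$ and the direct treatment of the top stratum in Lemma \ref{Fast} are new. No result of \cite{SY1,SY2} is used.

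Section 2 lists the standard facts that we quote. Section 3 contains the proof of \eqref{Two}, and Section 4 the two rates for the improvement of convexity. In Section 5 we iterate these estimates and prove Theorem \ref{Main}.

\section{Preliminaries and notation}

The three subsections below concern elliptic equations, the obstacle problem, and Whitney's extension theorem.

\subsection{Convex elliptic operators}
We write $\|M\|$ for the operator norm of a symmetric $d\times d$ matrix $M$. The assumptions on $F$ are that
\begin{equation}\label{Convex}
F\text{ is convex and }F(0)=0,
\end{equation}
and that for some $\Lambda\ge1$ and all symmetric matrices $M$ and $N\ge0$,
\begin{equation}\label{Ellipticity}
\Lambda^{-1}\|N\|\le F(M+N)-F(M)\le\Lambda\|N\|.
\end{equation}
They are preserved by rotations of the coordinates. Constants depending only on $d$ and $\Lambda$ are called \textit{universal}, and $c,C$ denote positive universal constants. The Pucci operators $\mathcal M^\pm$ with ellipticity constants $1/(d\Lambda)$ and $\Lambda$ satisfy
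$$\mathcal M^-(M-N)\le F(M)-F(N)\le\mathcal M^+(M-N).$$

We use the \textit{maximum principle} in the following form \cite[Theorem 9.1]{GT}. Let $U$ be open and bounded, and let $v,w\in C(\overline U)\cap C^{1,1}_{loc}(U)$. If $F(D^2v)\ge F(D^2w)$ a.e.\ in $U$ and $v\le w$ on $\partial U$, then $v\le w$ in $U$. By the same theorem, a $C^{1,1}_{loc}$ function with $\mathcal M^-(D^2v)\le0$ a.e.\ satisfies this inequality in the viscosity sense.

The next two theorems can be found in \cite[Chapters 4, 6 and 9]{CC}.

\begin{thm}[Krylov-Safonov]\label{KS}
There is a universal $q\in(0,1)$ such that every viscosity supersolution $v\ge0$ of $\mathcal M^-(D^2v)\le0$ in $B_{3/4}$ satisfies
$$\|v\|_{L^q(B_{1/2})}\le C\inf_{B_{1/2}}v.$$
If in addition $\mathcal M^+(D^2v)\ge0$, then $\sup_{B_{1/2}}v\le C\inf_{B_{1/2}}v$.
\end{thm}

\begin{thm}[Evans-Krylov]\label{EK}
For any continuous boundary data, the equation $F(D^2h)=1$ in $B_1$ has a unique solution $h\in C(\overline{B_1})\cap C^2(B_1)$. There is a universal $\alpha_0\in(0,1)$ such that
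$$\|h-P\|_{C^{2,\alpha_0}(B_{1/2})}\le C\|h-P\|_{L^\infty(B_1)}$$
for every polynomial $P$ of degree two with $F(D^2P)=1$.
\end{thm}

The last estimate is the usual one for the convex operator $F(\,\cdot+D^2P)-1$.

\subsection{The obstacle problem}
A \textit{solution} of \eqref{OP} is a continuous function $u\ge0$ which satisfies $F(D^2u)\le1$ in $\Omega$ and $F(D^2u)=1$ in $\{u>0\}$ in the viscosity sense. The only regularity result we quote for solutions is the $C^{1,1}$ estimate \cite{L}, see also \cite{FSh}. It is a standard consequence of the Harnack inequality, which gives $u\le C\operatorname{dist}(\cdot,\{u=0\})^2$, and of Theorem \ref{EK}.

\begin{prop}\label{C11}
Solutions of \eqref{OP} belong to $C^{1,1}_{loc}(\Omega)$ and satisfy the equation almost everywhere. There is a universal $C_0\ge1$ such that if $u(x_0)=0$ and $B_{2r}(x_0)\subset\Omega$, then
$$\|D^2u\|\le C_0\quad\text{and}\quad u(x)\le\tfrac12C_0|x-x_0|^2\qquad\text{in }B_r(x_0).$$
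\end{prop}

Inequalities for $D^2u$ are always meant almost everywhere. Thus $D^2u\ge-\eps I$ in a ball means that $u+\frac\eps2|x|^2$ is convex there. We write $\Dee u=e\cdot D^2u\,e$.

\begin{defi}
Let $\Qua$ be the set of polynomials $\frac12x\cdot Ax$ with $A\ge0$ and $F(A)=1$. A \textit{blow-up} of $u$ at a free boundary point $x_0$ is a locally uniform limit of $u_{x_0,r}$ along a sequence $r\to0$. The point is \textit{singular}, written $x_0\in\Sigma(u)$, if some blow-up at $x_0$ belongs to $\Qua$.
\end{defi}

\begin{rem}\label{NoCone}
If $0\in\Sigma(u)$, then $u$ cannot vanish on a cone $\{t\xi:0<t<1,\ \xi\in B\}$, where $B$ is an open ball. Otherwise every blow-up would vanish on $B$, which no element of $\Qua$ does. This is the only property of singular points that we use. It also holds if singular points are defined by the vanishing density, or the vanishing thickness, of the contact set $\{u=0\}$.
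\end{rem}

\begin{defi}
Let $U$ be open and bounded. A function $\Psi\in C(\overline U)\cap C^{1,1}_{loc}(U)$ is \textit{admissible} in $U$ if $\Psi\ge0$ and $F(D^2\Psi)\le1$ a.e.\ in $U$.
\end{defi}

Solutions of \eqref{OP} near $\overline U$ are admissible in $U$. Since $F$ is convex, \textit{a convex combination of admissible functions is admissible}.

\begin{prop}\label{Comparison}
Let $u$ solve \eqref{OP} near $\overline U$, and let $\Psi$ be admissible in $U$. If $u\le\Psi$ on $\partial U$, then $u\le\Psi$ in $U$.
\end{prop}

\begin{proof}
In the open set $V=U\cap\{u>\Psi\}$ we have $u>0$, and hence $F(D^2u)=1\ge F(D^2\Psi)$. Since $u\le\Psi$ on $\partial V$, the maximum principle shows that $V$ is empty.
\end{proof}

\subsection{Whitney's extension theorem}
We need the following special case of the Whitney-Glaeser theorem, see \cite{Gl} or \cite[Chapter VI]{St}.

\begin{thm}\label{Whitney}
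Let $S\subset\R^d$ be bounded, and let $\omega$ be a concave nondecreasing modulus of continuity. Suppose that the matrices $A_x$, $x\in S$, satisfy
\begin{equation}\label{Compatible}
\|A_x-A_y\|\le C\omega(|x-y|),\qquad|A_y(x-y)|\le C|x-y|\,\omega(|x-y|)
\end{equation}
for all $x,y\in S$. Then there is a map $G\in C^{1,\omega}(\R^d;\R^d)$ with $G(x)=0$ and $DG(x)=A_x$ for all $x\in S$.
\end{thm}

The theorem is usually stated for closed sets. This makes no difference, since $x\mapsto A_x$ extends by continuity to $\overline S$, where \eqref{Compatible} still holds.

\section{Approximation by the unconstrained solution}

Suppose for a moment that $u$ is convex and that $0\in\Sigma(u)$. The contact set is then convex and contains no cone with vertex at $0$. Hence it has measure zero, and $F(D^2u)=1$ almost everywhere. The \textit{main lemma} of the paper is a quantitative form of this observation.

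\begin{lem}[Approximation by the unconstrained solution]\label{Key}
Let $u$ solve \eqref{OP} in $B_2$ with $0\in\Sigma(u)$, and suppose that $D^2u\ge-\eps I$ in $B_2$ for some $\eps\ge0$. Let $h$ be the solution of
$$F(D^2h)=1\ \text{ in }B_1,\qquad h=u\ \text{ on }\partial B_1.$$
Then
\begin{equation}\label{Key1}
0\le u-h\le\frac\eps2\quad\text{in }B_1,
\end{equation}
and
\begin{equation}\label{Key2}
D^2u\ge-\big(\eps-2(u-h)\big)I\quad\text{in }B_1.
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: The function $h+\eps/2$ is nonnegative.}

Suppose instead that $\min h=h(y)=-m$ with $m>\eps/2$. Then $y\in B_1$, since $h\ge0$ on $\partial B_1$. The ball $U=B_1(-y)$ contains the origin, and $\overline U\subset B_2$. By continuity, there is a small ball $B\subset B_1$ centered at $y$ such that
$$u(x+\xi)+\frac\eps2\le u(x+y)+m\qquad\text{for all }x\in\partial U,\ \xi\in B.$$

Fix $\xi\in B$ and $t\in(0,1)$, and define
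$$\Psi(x)=(1-t)\,u(x)+t\,\big(h(x+y)+m\big).$$
This is a convex combination of two admissible functions in $U$, and both of them vanish at the origin.

Let $x\in\partial U$, so that $u(x+y)=h(x+y)$. The segment from $x$ to $x+\xi$ lies in $B_2$ and has length less than $1$. The convexity of $u+\frac\eps2|x|^2$ therefore gives
$$u(x+t\xi)\le(1-t)\,u(x)+t\Big(u(x+\xi)+\frac\eps2\Big)\le\Psi(x).$$
By Proposition \ref{Comparison}, applied to the solution $u(\cdot+t\xi)$, the inequality $u(x+t\xi)\le\Psi(x)$ holds for all $x\in U$. At $x=0$ it reads $u(t\xi)\le0$. Thus $u$ vanishes on the cone $\{t\xi:0<t<1,\ \xi\in B\}$, contradicting Remark \ref{NoCone}.

\medskip
\textit{Step 2: Proof of \eqref{Key1}.}

The maximum principle gives $h\le u$. By Step 1, the function $h+\eps/2$ is admissible in $B_1$, so Proposition \ref{Comparison} gives $u\le h+\eps/2$.

\medskip
\textit{Step 3: Proof of \eqref{Key2}.}

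For a unit vector $e$ and $t\in(0,1)$, set
\begin{equation}\label{Average}
\bar u(x)=\tfrac12\big(u(x+te)+u(x-te)\big).
\end{equation}
The function
$$\Psi=\frac{\bar u+t^2(h+\eps/2)}{1+t^2}$$
is admissible in $B_1$. On $\partial B_1$ we have $\bar u\ge u-\eps t^2/2$ and $h=u$, hence $\Psi\ge u$. By Proposition \ref{Comparison}, $\Psi\ge u$ in $B_1$. That is,
$$\frac{2(\bar u-u)}{t^2}\ge2(u-h)-\eps\quad\text{in }B_1.$$
As $t\to0$, the left-hand side converges to $\Dee u$ at every point where $u$ is twice differentiable.
\end{proof}

\section{Improvement of convexity}

In this section we improve a lower bound on $D^2u$ when passing from $B_1$ to $B_{1/2}$. There are two statements. The first is Caffarelli's estimate, which holds at every contact point.

\begin{lem}[Slow improvement]\label{Slow}
Let $u$ solve \eqref{OP} in $B_2$ with $u(0)=0$. If $D^2u\ge-\eps I$ in $B_1$ for some $0\le\eps\le C_0$, then
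$$D^2u\ge-(\eps-c\eps^\mu)I\quad\text{in }B_{1/2},$$
where $c>0$ and $\mu>2$ are universal.
\end{lem}

The second gives a geometric gain when $u$ is close to a polynomial of rank one.

\begin{lem}[Fast improvement]\label{Fast}
Given $K\ge1$, there are $\bar\eps>0$ and $\beta\in(0,1/2)$, depending only on $K$, $d$ and $\Lambda$, with the following property. Let $u$ solve \eqref{OP} in $B_1$, and let $p\in\Qua$ be such that $D^2p$ has rank one. If $0\le\eps\le\bar\eps$ and
$$D^2u\ge-\eps I,\qquad|u-p|\le K\eps|x|^2\qquad\text{in }B_1,$$
then $D^2u\ge-(1-\beta)\eps I$ in $B_{1/2}$.
\end{lem}

Both are trivial for $\eps=0$, so we assume $\eps>0$. For a unit vector $e$, put
$$E=\{x\in B_{1/2}:\Dee u(x)\ge-\eps/2\}.$$
The next lemma reduces both statements to a lower bound on the measure of $E$.

\begin{lem}\label{Growth}
If $u$ solves \eqref{OP} in $B_1$ and $D^2u\ge-\eps I$ in $B_1$, then
$$\Dee u\ge-\eps+c\,\eps\,|E|^{1/q}\quad\text{in }B_{1/2}.$$
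\end{lem}

\begin{proof}
For $0<t<1/4$, let $\bar u$ be as in \eqref{Average} and set $v_t=2(\bar u-u)/t^2$. Then $v_t\ge-\eps$ in $B_{3/4}$. In the open set $\{v_t<0\}$ we have $u>\bar u\ge0$. Hence $F(D^2\bar u)\le1=F(D^2u)$ there, and so $\mathcal M^-(D^2v_t)\le0$.

It follows that $w_t=\eps+\min\{v_t,0\}$ is a nonnegative viscosity supersolution in all of $B_{3/4}$. By Theorem \ref{KS},
$$\|w_t\|_{L^q(B_{1/2})}\le Cw_t(x)\qquad\text{for all }x\in B_{1/2}.$$
As $t\to0$, the functions $w_t$ converge a.e.\ to $\eps+\min\{\Dee u,0\}$, which is at least $\eps/2$ on $E$. Fatou's lemma gives the result.
\end{proof}

To estimate $|E|$ we use the identity
\begin{equation}\label{SecondDifference}
\varphi(\tfrac14)+\varphi(-\tfrac14)-2\varphi(0)=\int_{-1/4}^{1/4}\big(\tfrac14-|s|\big)\varphi''(s)\,ds,
\end{equation}
valid for $\varphi\in C^{1,1}$. The weight on the right has total mass $1/16$.

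\begin{proof}[Proof of Lemma \ref{Slow}]
Let $\delta^2=\eps/(64C_0)$, so that $\delta\le1/8$. For $x\in B_\delta$, Proposition \ref{C11} and $u\ge0$ give
$$u(x+e/4)+u(x-e/4)-2u(x)\ge-C_0\delta^2=-\eps/64.$$
Apply \eqref{SecondDifference} to $\varphi(s)=u(x+se)$ and average over $x\in B_\delta$. We obtain
$$\int g\,\Dee u\ge-\frac\eps4,\qquad\text{where}\quad g(z)=\frac{16}{|B_\delta|}\int_{-1/4}^{1/4}\big(\tfrac14-|s|\big)\chi_{B_\delta}(z-se)\,ds.$$
The function $g$ is a probability density supported in $B_{1/2}$, and $g\le1/|B_\delta|$. Now $\Dee u+\eps/2$ is at most $2C_0$ on $E$, and is negative on $B_{1/2}\setminus E$. Therefore
$$\frac\eps4\le\int g\Big(\Dee u+\frac\eps2\Big)\le\frac{2C_0|E|}{|B_\delta|}.$$
So $|E|\ge c\eps^{1+d/2}$ for every $e$, and Lemma \ref{Growth} gives the result with $\mu=1+(1+d/2)/q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Fast}]
After a rotation, $p=\frac12\gamma x_1^2$, where $\gamma\ge1/\Lambda$ by \eqref{Ellipticity}. Let $w=u-p$. By Lemma \ref{Growth}, it suffices to show that for every $e$ the set $E$ contains a ball whose radius depends only on $K$, $d$ and $\Lambda$.

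\medskip
\textit{Step 1: If $z_1=0$, $|z|\le1/4$ and $0<\tau<1/2$, then}
\begin{equation}\label{Linear}
w(z+\tau e_1)\ge-4K\Lambda^2\tau\eps.
\end{equation}

In the half-ball $U=B_{1/2}(z)\cap\{x_1>0\}$, consider
$$\Phi=p-4K\eps\big(|x-z|^2+\Lambda^2x_1(1-x_1)\big).$$
By \eqref{Ellipticity}, $F(D^2\Phi)\ge1\ge F(D^2u)$. On the flat part of $\partial U$ we have $\Phi\le0\le u$, and on the spherical part $\Phi\le p-K\eps\le u$. Hence $\Phi\le u$ in $U$. Evaluating at $z+\tau e_1$ gives \eqref{Linear}.

\medskip
\textit{Step 2: The set $E$ contains a ball.}

Fix $\tau=(1280K\Lambda^2)^{-1}$. If $\bar\eps$ is small, then $u\ge p-K\eps>0$ in $B_1\cap\{x_1\ge\tau/2\}$. Thus $u$ is a $C^2$ solution of $F(D^2u)=1$ in this region.

Write $e=e'+be_1$ with $e'\perp e_1$, and let $\varphi(s)=w(\tau e_1+se')$. We have $\varphi(0)\le K\tau^2\eps$ by hypothesis, and $\varphi(\pm\frac14)\ge-4K\Lambda^2\tau\eps$ by \eqref{Linear}. By \eqref{SecondDifference}, there is a point $y=\tau e_1+se'$ with $|s|\le1/4$ at which
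$$D_{e'e'}w(y)\ge-160K\Lambda^2\tau\eps=-\frac\eps8.$$

Theorem \ref{EK}, applied in $B_{\tau/2}(y)\subset B_{1/2}$, gives
$$\|w\|_{C^{2,\alpha_0}(B_{\tau/4}(y))}\le C_K\eps,$$
with $C_K$ depending only on $K$, $d$ and $\Lambda$. So there is a radius $\sigma\le\tau/4$, with the same dependence, such that $D_{e'e'}w\ge-\eps/4$ in $B_\sigma(y)$. In this ball,
$$\Dee u=\gamma b^2+\Dee w\ge\gamma b^2-3C_K\eps|b|-\frac\eps4\ge-\frac{9C_K^2\eps^2}{4\gamma}-\frac\eps4\ge-\frac\eps2,$$
provided that $\bar\eps$ is small. Thus $B_\sigma(y)\subset E$.
\end{proof}

\section{The iteration and proof of the main result}

We now apply Lemma \ref{Key} along a geometric sequence of scales. This produces the blow-up, and Lemmata \ref{Slow} and \ref{Fast} then give the rate of convergence.

\begin{prop}\label{Expansion}
There are universal $\alpha,\theta\in(0,1)$ with the following property. If $u$ solves \eqref{OP} in $B_4$ and $0\in\Sigma(u)$, then there is $p\in\Qua$ such that
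\begin{equation}\label{LogRate}
|u-p|(x)\le C|x|^2\,\big|\log|x|\big|^{-\theta}\quad\text{in }B_{1/2}.
\end{equation}
If $D^2p$ has rank one, then
\begin{equation}\label{PowerRate}
|u-p|(x)\le C|x|^{2+\alpha}\quad\text{in }B_{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $r_n=\rho^n$ for $n\ge0$, where the universal constant $\rho\le1/8$ is fixed in Step 2. Let $\kappa_n$ be the least nonnegative number such that
$$D^2u\ge-\kappa_nI\quad\text{in }B_{2r_n}.$$
This sequence is nonincreasing, and $\kappa_0\le C_0$. Let $h_n$ solve $F(D^2h_n)=1$ in $B_{r_n}$ with $h_n=u$ on $\partial B_{r_n}$. Lemma \ref{Key}, applied to $u_{0,r_n}$, gives
\begin{equation}\label{Close}
0\le u-h_n\le\tfrac12\kappa_nr_n^2\quad\text{in }B_{r_n}.
\end{equation}

\medskip
\textit{Step 1: Consecutive unconstrained solutions satisfy}
\begin{equation}\label{Consecutive}
0\le h_{n+1}-h_n\le C(\kappa_n-\kappa_{n+2})\,r_n^2\quad\text{in }B_{r_{n+1}/2}.
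\end{equation}

Let $m$ be the infimum of $u-h_n$ over $B_{2r_{n+2}}$. The number $\kappa_n-2m/r_n^2$ is nonnegative by \eqref{Close}. So \eqref{Key2} and the definition of $\kappa_{n+2}$ give
$$\kappa_{n+2}\le\kappa_n-2m/r_n^2.$$
By the maximum principle, $h_n\le h_{n+1}\le u$ in $B_{r_{n+1}}$. Since $h_n$ and $h_{n+1}$ solve the same equation, the Harnack inequality in Theorem \ref{KS} applies to their difference. As $B_{2r_{n+2}}\subset B_{r_{n+1}/2}$, it gives $h_{n+1}-h_n\le Cm$ in $B_{r_{n+1}/2}$. This proves \eqref{Consecutive}.

\medskip
\textit{Step 2: The Taylor polynomials of the $h_n$ converge.}

Let $P_0$ be the multiple of $|x|^2$ with $F(D^2P_0)=1$, and let $P_{n+1}$ be the second order Taylor polynomial of $h_n$ at the origin. Then $F(D^2P_n)=1$ for all $n$. Set
$$a_n=r_n^{-2}\|h_n-P_n\|_{L^\infty(B_{r_n/2})},$$
and note that $a_0\le C$ by \eqref{Close} and Proposition \ref{C11}. Theorem \ref{EK}, applied to $h_n-P_n$ in $B_{r_n/2}$, gives
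\begin{align}
|P_{n+1}-P_n|&\le Ca_n(r_n^2+|x|^2)&&\text{in }\R^d,\label{Increment}\\
|h_n-P_{n+1}|&\le Ca_nr_n^{-\alpha_0}|x|^{2+\alpha_0}&&\text{in }B_{r_n/4}.\notag
\end{align}
The second of these estimates and \eqref{Consecutive} yield
$$a_{n+1}\le C\rho^{\alpha_0}a_n+C\rho^{-2}(\kappa_n-\kappa_{n+2}),$$
with $C$ independent of $\rho$. We fix $\rho$ so that $C\rho^{\alpha_0}\le1/4$. Then, for a universal $C_1$,
\begin{equation}\label{Recursion}
a_{n+1}\le\tfrac14a_n+C_1(\kappa_n-\kappa_{n+2}).
\end{equation}
When we sum these inequalities from the index $n$ on, the last terms telescope. We get
$$\sum_{j\ge n}a_j\le\tfrac43\,(a_n+2C_1\kappa_n).$$
By \eqref{Increment}, the $P_n$ converge to a polynomial $p$ with $F(D^2p)=1$, and
$$|p-P_n|\le C(a_n+\kappa_n)r_n^2\quad\text{in }B_{r_n}.$$
Together with \eqref{Close} and the definition of $a_n$, this gives
\begin{equation}\label{Error}
|u-p|\le C(a_n+\kappa_n)r_n^2\quad\text{in }B_{r_n/2}.
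\end{equation}

\medskip
\textit{Step 3: The logarithmic rate.}

Choose a universal $L\ge4C_1$ with $a_0\le LC_0$, and define
$$\eps_n=\max\{\kappa_n,\ a_n/L\}.$$
By \eqref{Recursion} we have $a_{n+1}/L\le\eps_n/2$, so
\begin{equation}\label{Max}
\eps_{n+1}\le\max\{\kappa_{n+1},\ \eps_n/2\}.
\end{equation}
In particular $\eps_n$ is nonincreasing, and $\eps_n\le C_0$. Using \eqref{Error} on each annulus $B_{r_j/2}\setminus B_{r_{j+1}/2}$ with $j\ge n$, we find a universal $K\ge1$ such that
\begin{equation}\label{State}
D^2u\ge-\eps_nI\quad\text{and}\quad|u-p|\le K\eps_n|x|^2\qquad\text{in }B_{r_n/2}.
\end{equation}

Apply Lemma \ref{Slow} to $u_{0,r_n/2}$. Since $2r_{n+1}\le r_n/4$, it gives $\kappa_{n+1}\le\eps_n-c\eps_n^\mu$. After decreasing $c$ so that $cC_0^{\mu-1}\le1/2$, we deduce from \eqref{Max} that
$$\eps_{n+1}\le\eps_n-c\eps_n^\mu.$$
As long as the terms are positive, this implies $\eps_{n+1}^{1-\mu}\ge\eps_n^{1-\mu}+c(\mu-1)$. Hence
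\begin{equation}\label{Decay}
\eps_n\le C(n+1)^{-\theta},\qquad\theta=\frac1{\mu-1}\in(0,1).
\end{equation}
With \eqref{State}, this proves \eqref{LogRate}. Since $0\le u\le\frac12C_0|x|^2$ and $u-p=o(|x|^2)$, the polynomial $p$ is homogeneous of degree two and nonnegative. Thus $p\in\Qua$.

\medskip
\textit{Step 4: The geometric rate.}

Suppose that $D^2p$ has rank one. Let $\bar\eps$ and $\beta$ be the constants of Lemma \ref{Fast} for the universal $K$ in \eqref{State}. By \eqref{Decay}, there is a universal $n_0$ such that $\eps_n\le\bar\eps$ for $n\ge n_0$. For these $n$, \eqref{State} shows that Lemma \ref{Fast} applies to $u_{0,r_n/2}$, and so $\kappa_{n+1}\le(1-\beta)\eps_n$. By \eqref{Max},
$$\eps_{n+1}\le(1-\beta)\eps_n\qquad\text{for }n\ge n_0.$$
Hence $\eps_n\le Cr_n^\alpha$ for all $n$, where $\rho^\alpha=1-\beta$. Now \eqref{PowerRate} follows from \eqref{State}.
\end{proof}

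It remains to pass from these expansions to the covering manifolds. We do this with Whitney's theorem, as in \cite{C2,FSe}.

\begin{proof}[Proof of Theorem \ref{Main}]
After a rescaling, \eqref{LogRate} applies at every singular point $x$. It shows that $u_{x,r}$ converges to a single polynomial $p_x(z)=\frac12z\cdot A_xz$ as $r\to0$. So the blow-up is unique, and the strata are well defined.

Fix a point of $\Sigma^k(u)$. After a translation and a rescaling, we may assume that it is the origin and that $B_5\subset\Omega$. Let $S=\Sigma^k(u)\cap B_{1/16}$, and define
$$\omega(s)=\begin{cases}s^\alpha&\text{if }k=d-1,\\[2pt]\big|\log\min\{s,1/8\}\big|^{-\theta}&\text{if }k\le d-2.\end{cases}$$
In both cases $\omega$ is concave and nondecreasing. By Proposition \ref{Expansion},
$$|u(z)-p_x(z-x)|\le C|z-x|^2\,\omega(|z-x|)\qquad\text{for }x\in S,\ z\in B_{1/2}(x).$$

Let $x,y\in S$ be distinct, and let $s=|x-y|$. Subtracting the expansions at $x$ and $y$, we see that the quadratic polynomial
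$$Q(z)=p_x(z-x)-p_y(z-y)$$
is bounded by $Cs^2\omega(s)$ in $B_s(x)$. Therefore $\|D^2Q\|\le C\omega(s)$ and $|\nabla Q(x)|\le Cs\,\omega(s)$. These are the two conditions in \eqref{Compatible}.

Theorem \ref{Whitney} now provides $G\in C^{1,\omega}$ with $G=0$ on $S$ and $DG(0)=A_0$. Let $\pi$ be the orthogonal projection onto the range of $A_0$, a space of dimension $d-k$. The differential of $\pi\circ G$ at the origin maps onto this space. By the implicit function theorem, $\{\pi\circ G=0\}$ is a $k$-dimensional $C^{1,\omega}$ manifold near the origin, and it contains $S$ there.
\end{proof}

\end{document}
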